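\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\fw}{\overrightarrow{Z}}
\newcommand{\bw}{\overleftarrow{Z}}

\begin{document}
\title{\bf\Large Properly colored cycles of given length in complete graphs with many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $pr(K_n,C_k)$ be the largest number of colors in an edge-coloring of $K_n$ with no properly colored cycle of length $k$. The problem of determining this number was raised by Manoussakis, Spyratos, Tuza and Voigt in 1996. Fang, Gy\H{o}ri and Xiao conjectured that
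\[
pr(K_n,C_k)=\max\left\{\binom{k-1}{2}+n-k+1,\ an-\binom{a+1}{2}+r+1\right\}
\]
for $n\ge k\ge4$, where $k-1=3a+r$ and $0\le r\le2$. We prove this formula for all sufficiently large $n$ and all $k$ with $7\le k\le n$, the shorter lengths being known. So the conjecture holds for all but finitely many pairs $(n,k)$. The proof builds on the correspondence of Li, Broersma and Zhang between edge-colored complete graphs and multipartite tournaments.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and have no loops or multiple edges. Undefined notation follows \cite{BM}.

A {\it colored\/} graph is a graph $G$ in which each edge $e$ has a color $col(e)$. For a subgraph $H$, we write $col(H)$ for the set of colors on its edges. For a vertex $v$ outside $H$, we write $col(v,H)$ for the set of colors on the edges from $v$ to $H$. A subgraph is {\it properly colored\/} ({\it PC\/}) if adjacent edges have different colors, and {\it rainbow\/} if all its edges have different colors. The cycle of length $k$ is denoted by $C_k$. A survey of PC cycles can be found in \cite{GK}.

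How many colors on $K_n$ force a cycle of prescribed length and color pattern? For rainbow cycles, this question was asked by Erd\H{o}s, Simonovits and S\'os \cite{ESS} and answered by Montellano-Ballesteros and Neumann-Lara \cite{MN}. We are interested in the PC version. Let $pr(K_n,C_k)$ be the maximum of $|col(G)|$ over all colored complete graphs $G$ on $n$ vertices that contain no PC $C_k$.

Manoussakis, Spyratos, Tuza and Voigt \cite{MSTV} introduced this problem and proposed a formula. Fang, Gy\H{o}ri and Xiao \cite{FGX} later gave it the following corrected form. Throughout the paper we write
\[
k-1=3a+r\qquad\text{with } r\in\{0,1,2\},
\]
and we put
\[
g_1(n,k)=\binom{k-1}{2}+n-k+1,\qquad g_2(n,k)=an-\binom{a+1}{2}+r+1 .
\]

\begin{conjecture}[Fang, Gy\H{o}ri and Xiao \cite{FGX}]\label{con}
If $n\ge k\ge4$, then $pr(K_n,C_k)=\max\{g_1(n,k),g_2(n,k)\}$.
\end{conjecture}

The conjecture is known for $k\in\{4,5,6\}$ and for $k=n$; see \cite{MSTV,FGX}. In all these cases the maximum equals $g_1(n,k)$. We are not aware of an earlier proof for any fixed $k\ge7$, even for large $n$. Our main result covers all these lengths at once.

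\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that
\[
pr(K_n,C_k)=\max\{g_1(n,k),g_2(n,k)\}
\]
whenever $n\ge n_0$ and $7\le k\le n$.
\end{theorem}

The constant $n_0$ does not depend on $k$, so the theorem includes the whole range in which the extremal coloring changes from one type to the other. It leaves open the finitely many pairs with $7\le k<n<n_0$. Our value of $n_0$ is very large, and we do not settle these pairs.

The lower bound in Theorem~\ref{thm:main} comes from the two colorings behind the conjecture \cite{MSTV,FGX}. We include them for completeness.

\begin{example}\label{ex:1}
Start with a rainbow $K_{k-1}$. Add $n-k+1$ vertices one at a time, joining each of them to all earlier vertices in a single new color. This uses $g_1(n,k)$ colors. If a cycle contains added vertices, then the latest of them lies on two cycle edges of the same color. Hence there is no PC $C_k$.
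\end{example}

\begin{example}\label{ex:2}
Let $S$ be a set of $a$ vertices of $K_n$, and give every edge meeting $S$ its own color. List the other vertices as $z_1,\ldots,z_{n-a}$. For $i<j$, give $z_iz_j$ a new color $c_i$ if $i\le r$, and a new color $c_0$ otherwise. This uses $g_2(n,k)$ colors.

Consider a PC cycle. At most $2a$ of its vertices outside $S$ have a cycle neighbor in $S$. Every other vertex $z_j$ of the cycle lies on a cycle edge $z_iz_j$ with $i<j$ and $i\le r$, and for each $i\le r$ there is at most one such edge. So the cycle has at most $a+2a+r=k-1$ vertices.
\end{example}

\section{Additional results related to Conjecture \ref{con}}
We obtain Theorem~\ref{thm:main} from two further results. The first deals with a fixed length.

\begin{theorem}\label{thm:fixed}
For every $k\ge7$ there is an integer $n_1(k)$ such that $pr(K_n,C_k)=g_2(n,k)$ for all $n\ge n_1(k)$.
\end{theorem}

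For $k\ge7$, a direct calculation gives
\begin{equation}\label{eq:nu}
g_1(n,k)-g_2(n,k)=(a-1)(\nu_k-n),\qquad\text{where }\ \nu_k=5a+3r+1+\frac{r(r+1)}{2(a-1)} .
\end{equation}
Thus the conjectured value is $g_2(n,k)+(a-1)\max\{\nu_k-n,0\}$. The second result is a bound of the same shape that is valid for every $n$.

\begin{theorem}\label{thm:uniform}
There is a positive integer $N$ with the following property. Let $\mu_k=\max\{\nu_k,N+4a\}$ and
\[
F(n,k)=g_2(n,k)+(a-1)\max\{\mu_k-n,0\}.
\]
Then $pr(K_n,C_k)\le F(n,k)$ for all $n\ge k\ge7$.
\end{theorem}

If $a\ge N$, then $\mu_k=\nu_k$. Together with Examples~\ref{ex:1} and \ref{ex:2}, this gives the following consequence.

\begin{cor}\label{cor}
If $k>3N$, then Conjecture~\ref{con} holds for every $n\ge k$.
\end{cor}

Our starting point is an idea of Li, Broersma and Zhang \cite{LBZ}. They fix a vertex $v_0$ and label every other vertex $y$ with $col(v_0y)$. An edge that carries neither label of its ends can be used to build a PC cycle through $v_0$. If there is no such edge between differently labeled vertices, then the arcs $xy$ with $col(xy)=col(v_0y)$ form a multipartite tournament, and directed paths and cycles in it are PC.

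We use this alternative twice. In Lemma~\ref{lem:insert}, the labels come from the ends of a short path that cannot be inserted into a cycle, and an edge avoiding the labels removes the obstruction. In the proof of Theorem~\ref{thm:fixed}, the labels come from a large monochromatic clique, and a directed path in the resulting tournament accounts for the term $r$ in $g_2$.

Section~\ref{sec:lemmas} contains the lemmas. Theorem~\ref{thm:fixed} is proved in Section~\ref{sec:fixed}, and Theorems~\ref{thm:uniform} and \ref{thm:main} in Section~\ref{sec:uniform}.

\section{Terminology and Lemmas}\label{sec:lemmas}
Let $G$ be a colored complete graph. For $X\subseteq V(G)$, let
\[
\lambda(X)=|col(G)|-|col(G-X)|
\]
be the number of colors lost when $X$ is deleted. The first notion below is standard in anti-Ramsey theory; see for instance \cite{SS}.

\begin{definition}
A color is {\it private\/} to a vertex $v$ if it occurs in $G$ but not in $G-v$. The number of such colors is $d^*(v)$, and $\delta^*(G)$ is the minimum of $d^*(v)$ over all vertices. An edge $vu$ whose color is private to $v$ is a {\it private edge\/} of $v$ with {\it head\/} $u$. A PC path on at least three vertices is {\it safe\/} if each of its two end-vertices is the head of a private edge lying on the path.
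\end{definition}

We constantly use the fact that a private edge differs in color from every other edge at its head. In particular, safe paths can be joined end to end by arbitrary edges.

\begin{observation}\label{obs:safe}
If $G$ contains vertex-disjoint safe paths with $k$ vertices in total, then $G$ contains a PC $C_k$.
\end{observation}

Let $Z$ be a PC cycle with a fixed direction. For $x\in V(Z)$, we write $x^+$ and $x^-$ for its successor and predecessor. The paths from $x$ to $y$ along and against the direction are $x\fw y$ and $x\bw y$. A vertex $w\notin V(Z)$ {\it fits $x$ forwards\/} if $col(wx)\ne col(x^-x)$, and {\it fits $x$ backwards\/} if $col(wx)\ne col(xx^+)$. Since $Z$ is PC, at least one of these holds.

The next lemma lengthens a cycle by exactly three.

\begin{lemma}\label{lem:insert}
Let $G$ be a colored complete graph with $\delta^*(G)\ge2$, let $Z$ be a PC cycle of length $m\ge4$, and let $uvu'$ be a PC path in $G-V(Z)$. Suppose that
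\[
col(wv)\notin col(w,Z)\cup\{col(uu')\}\qquad\text{for each } w\in\{u,u'\}.
\]
Then $G$ contains a PC $C_{m+3}$.
\end{lemma}

\begin{proof}
Suppose not. For $w\in\{u,u'\}$, let $\bar w$ be the other vertex of this pair. If $w$ fits $x$ forwards, then $\bar w$ does not fit $x^+$ backwards, since otherwise we could replace the edge $xx^+$ by $xwv\bar wx^+$. So $col(\bar wx^+)=col(x^+x^{++})$, and $\bar w$ fits $x^+$ forwards. Repeating this $2m$ times gives $col(wx)=col(xx^+)$. Symmetrically, if $w$ fits $x$ backwards, then $col(wx)=col(x^-x)$.

Hence $w$ fits $x$ in exactly one direction, and $\bar w$ fits $x^+$ in that same direction. After reversing $Z$ if necessary, we have one of two patterns.
\begin{itemize}
\item[(A)] $col(ux)=col(u'x)=col(xx^+)$ for all $x\in V(Z)$.
\item[(B)] The length $m$ is even, and the edges of $Z$ belong alternately to $u$ and to $u'$. Here $xx^+$ {\it belongs to\/} $w$ if $col(wx)=col(wx^+)=col(xx^+)$.
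\end{itemize}
In both patterns, $col(x^-x)$ occurs on an edge from $x^-$ to $\{u,u'\}$, so it is not private to $x$. As $d^*(x)\ge2$, every $x\in V(Z)$ has a private edge $xh(x)$ whose color differs from both colors of $Z$ at $x$. Then $h(x)\notin\{x^-,x^+,u,u'\}$.

In pattern (A), choose $x$ with $col(x^-x)\ne col(uu')$. In pattern (B), choose $x$ with $h(x)\notin V(Z)$ if possible. Let $y=h(x)$.

\medskip\noindent
{\bf Case 1.} $y\notin V(Z)$.

We may assume that
\[
col(u'x^-)=col(x^-x)\ne col(uu').
\]
In (A) this holds by the choice of $x$. In (B) we can arrange that $col(x^-x)\ne col(uu')$ and that $x^-x$ belongs to $u'$, by reversing $Z$ and exchanging $u$ and $u'$ as needed.

If $col(uy)=col(uv)$, then $x\fw x^-u'uyx$ is a PC $C_{m+3}$. Otherwise $y\ne v$. In (A), we take the cycle $x\fw x^{--}u'vuyx$. In (B), the edge $x^+x^{++}$ belongs to $u'$, and we take $x\bw x^{++}u'vuyx$. Each of these is a PC $C_{m+3}$, a contradiction.

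\medskip\noindent
{\bf Case 2.} $y\in V(Z)$.

The path $x^-\bw yx\fw y^-$ is PC and covers $V(Z)$. In (A), we can join its ends to $u$ and $u'$, which gives a PC $C_{m+3}$. The same works in (B) if $x$ and $y$ are at odd distance on $Z$, because then the deleted edges $x^-x$ and $y^-y$ belong to different vertices.

So we are in (B), and for every $x\in V(Z)$ the vertex $h(x)$ lies on $Z$ at even distance from $x$. Choose $x$ to minimize this distance, let $y=h(x)$, and direct $Z$ so that $y\fw x$ is a shortest path between them on $Z$. Let $z=h(x^-)$. By minimality, $z$ lies on $x^+\fw y^-$. Then
\[
Q=z^-\bw x\,y\fw x^-\,z\fw y^-
\]
is a PC path covering $V(Z)$. The vertices $y$ and $z$ are at odd distance on $Z$, so $y^-y$ and $z^-z$ belong to different vertices of $\{u,u'\}$. Join $y^-$ to the vertex that $y^-y$ belongs to, and $z^-$ to the other one. These two edges have the colors of $y^-y$ and $z^-z$, so they extend $Q$ properly. This remains true if $z^-=x$ or $z=y^-$, where $Q$ ends with one of the two private edges. Adding $v$ gives a PC $C_{m+3}$, a contradiction.
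\end{proof}

In the following variant, the colors at $v$ may also occur at one vertex of the cycle.

\begin{lemma}\label{lem:twin}
Let $G$ be a colored complete graph with $\delta^*(G)\ge2$, let $k\ge8$, and let $X=\{p,z,v\}$ be a set of three vertices. Suppose that $G-\{p,v\}$ contains a PC $C_{k-3}$, and that $|col(v,G-X)\setminus col(G-X)|\ge k+3$. Then $G$ contains a PC $C_k$.
\end{lemma}

\begin{proof}
Let $Z$ be the given cycle, and let $m=k-3$. There are six vertices $w\notin X\cup V(Z)$ for which the colors $col(wv)$ are distinct and do not occur in $G-X$. Call such a vertex $w$ {\it bad\/} if $z\in V(Z)$ and $col(wz)=col(wv)$. If two of them are not bad, then Lemma~\ref{lem:insert} applies.

So assume that five are bad, and write $Z=zx_1\cdots x_{m-1}z$. The edges from $z$ to the bad vertices have distinct colors. Hence we can choose bad vertices $w_1,w_2,w_3$ whose edges to $z$ avoid both colors of $Z$ at $z$.

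If $w_1$ fits $x_2$ backwards, then $w_1x_2x_3\cdots x_{m-1}zw_2w_3vw_1$ is a PC $C_k$. So let $w_1$ fit $x_2$ forwards. For $2\le i\le m-3$, if one of $w_1,w_2$ fits $x_i$ forwards, then either $w_1vw_2$ can be inserted between $x_i$ and $x_{i+1}$, or the other one fits $x_{i+1}$ forwards. We may therefore assume that one of them, say $w$, fits $x_{m-2}$ forwards. If $w'$ is the other one, then $wx_{m-2}x_{m-3}\cdots x_1zw'w_3vw$ is a PC $C_k$.
\end{proof}

Deleting three vertices can destroy colors that are private to none of them. Given enough choice, there are few such colors.

\begin{lemma}\label{lem:average}
Let $G$ be a colored $K_n$. Let $L$ be the set of heads of $\ell\ge2$ private edges of a vertex $v$, and suppose that these edges have distinct colors. Then there are distinct $u,u'\in L$ with
\[
\lambda(\{u,v,u'\})\le d^*(u)+d^*(v)+d^*(u')+\frac{4n}{\ell}+\frac{8|col(G)|}{\ell(\ell-1)} .
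\]
\end{lemma}

\begin{proof}
Choose the pair $\{u,u'\}\subseteq L$ uniformly at random. Call a color {\it shared\/} if it is lost when $u,v,u'$ are deleted, but is private to none of them. For a color $c$ not private to $v$, fix an edge $e$ of color $c$ that avoids $v$. If $c$ is shared, then $\{u,u'\}$ meets $e$, which has probability at most $4/\ell$. We use this bound for the fewer than $n$ colors that occur at $v$.

Now let $c$ not occur at $v$. For each end $z$ of $e$ to which $c$ is not private, fix an edge $e_z$ of color $c$ that avoids $z$. If $c$ is shared, then $\{u,u'\}$ consists of such an end $z$ and an end of $e_z$. There are at most four such pairs, so this has probability at most $4/\binom{\ell}{2}$. The lemma follows by taking the expected number of shared colors.
\end{proof}

Finally, we need three classical results. A colored complete graph is {\it lexical\/} if its vertices can be ordered as $p_1,p_2,\ldots$ so that $col(p_ip_j)=c_i$ for all $i<j$, where the colors $c_i$ are distinct.

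\begin{lemma}[Erd\H{o}s and Rado \cite{ER50,ER60}, R\'edei \cite{Redei}]\label{lem:classical}
Let $q$ and $b$ be positive integers.\\
$(a)$ Every sufficiently large colored complete graph contains a monochromatic, rainbow or lexical $K_q$.\\
$(b)$ Every sufficiently long sequence of $b$-element sets, with repetitions allowed, has $q$ members whose pairwise intersections are all the same set.\\
$(c)$ Every tournament has a directed Hamilton path.
\end{lemma}

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}
\begin{proof}
Example~\ref{ex:2} gives the lower bound. For the upper bound, fix $k\ge7$, so that $a\ge2$. Suppose that, for arbitrarily large $n$, some colored $K_n$ has more than $g_2(n,k)$ colors and no PC $C_k$.

Delete vertices with fewer than $a$ private colors in the current graph for as long as possible. Each deletion increases the excess of the number of colors over $g_2$ by at least one. If $n'$ vertices remain, then $\binom{n'}{2}-g_2(n',k)>n-n'$, so $n'$ tends to infinity with $n$. Hence there are arbitrarily large counterexamples $G$ with $\delta^*(G)\ge a$. Take one, and again call its order $n$. Below, a set is {\it large\/} if its size tends to infinity with $n$.

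For each vertex $p$, {\it select\/} $a$ private edges of $p$ with distinct colors, and let $H(p)$ be the set of their heads. By Lemma~\ref{lem:classical}$(b)$, there are a large set $I$ of vertices and a set $S$ such that $H(p)\cap H(p')=S$ for all distinct $p,p'\in I$. A digraph with all out-degrees at most $a$ has an independent set containing at least a fraction $1/(2a+1)$ of its vertices. So we can shrink $I$ until $H(p)\cap I=\emptyset$ for all $p\in I$. By Lemma~\ref{lem:classical}$(a)$, we may also assume that $G[I]$ is monochromatic, rainbow or lexical. The symbols $p,p',p'',p_1,p_2,\ldots$ now denote distinct vertices of $I$.

\begin{claim}\label{c:mono}
$G[I]$ is monochromatic.
\end{claim}
\begin{proof}
Otherwise $G[I]$ contains a PC path $p_1\cdots p_{k-2}$ whose last edge does not have the color of a selected edge of $p_{k-2}$. In the rainbow case, this excludes at most $a$ choices of $p_{k-3}$. In the lexical case, we take the first $k-2$ vertices of the order.

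Choose $y\in H(p_1)$ with $col(p_1y)\ne col(p_1p_2)$, and choose $y'\in H(p_{k-2})\setminus\{y\}$. Then $yp_1\cdots p_{k-2}y'$ is a safe path on $k$ vertices, contradicting Observation~\ref{obs:safe}.
\end{proof}

Let $0$ be the color of $G[I]$. It is private to no vertex.

\begin{claim}\label{c:kernel}
$|S|=a$, that is, $H(p)=S$ for all $p\in I$.
\end{claim}
\begin{proof}
Otherwise each $p\in I$ has a head $u_p\in H(p)\setminus S$, and these heads are distinct. The paths $u_ppp'u_{p'}$ give many disjoint safe paths on four vertices.

If $|S|\le a-2$, then each $p\in I$ has two heads outside $S$, which give many disjoint safe paths on three vertices. Since $k$ is a sum of threes and fours, this contradicts Observation~\ref{obs:safe}.

If $|S|=a-1$, take $s\in S$. The paths
\[
spu_p,\qquad u_ppsp'u_{p'},\qquad u_ppsp'p''u_{p''}
\]
are safe and have $3$, $5$ and $6$ vertices. At most one of them, together with paths on four vertices, gives exactly $k$ vertices. This is again a contradiction.
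\end{proof}

Let $W=V(G)\setminus S$. A {\it segment\/} is a PC path in $G[W]$ with the following two properties:
\begin{itemize}
\item its first vertex lies in $I$, and the color of its first edge is not private to that vertex;
\item its last vertex has an edge to $S$ whose color differs from that of its last edge.
\end{itemize}
The second property is automatic if the last vertex lies in $I$, since $a\ge2$.

\begin{claim}\label{c:segment}
No segment has $r+3$ or $r+4$ vertices.
\end{claim}
\begin{proof}
Let $Q$ be such a segment. Write $S=\{s_1,\ldots,s_a\}$, where the last vertex of $Q$ can be joined properly to $s_1$. Take disjoint edges $Q_1,\ldots,Q_{a-1}$ in $G[I]-V(Q)$. If $Q$ has $r+4$ vertices, replace $Q_1$ by a single vertex. Then $s_aQs_1Q_1s_2\cdots Q_{a-1}s_a$ is a PC cycle of length $3a+r+1=k$, a contradiction.
\end{proof}

Exactly $an-\binom{a+1}{2}$ edges meet $S$, so $G[W]$ has at least $r+2$ colors. Fix $r+1$ edges of $G[W]$ with distinct nonzero colors, and call them {\it witnesses}. Let $B_0$ be the set of their ends. Let $B$ consist of $B_0$ and all vertices of $W$ that lie in $H(y)$ for some $y\in B_0$. Since $|B|$ is bounded, we can shrink $I$ so that $I\cap B=\emptyset$ and, for every $z\in B$, the edges from $z$ to $I$ are all of one color or all of different colors.

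The second alternative cannot occur. Indeed, for $p_2,p_3$ with $col(zp_2),col(zp_3)\ne0$, the paths $p_1p_2zp_3$ and $p_1p_2zp_3p_4$ would be segments, and one of them contradicts Claim~\ref{c:segment}. So every $z\in B$ is joined to $I$ in a single color $\phi(z)$, its {\it label}. Call an edge $zz'$ of $G[B]$ {\it exceptional\/} if $col(zz')\notin\{\phi(z),\phi(z')\}$.

\begin{claim}\label{c:labels}
$(a)$ If $zz'$ is exceptional, then $r=2$ and $\phi(z)=\phi(z')=0$.\\
$(b)$ If $y\in B_0$ and $\phi(y)\ne0$, then $y$ has an edge to $S$ whose color is not $\phi(y)$.
\end{claim}
\begin{proof}
$(a)$ The path $pzz'p'$ is a segment, so $r=2$ by Claim~\ref{c:segment}. If $\phi(z)\ne0$, then $p''pzz'p'$ is a segment on $r+3$ vertices, which is impossible. The same applies to $z'$.

$(b)$ Let $yy'$ be a selected edge of $y$ whose color is not $\phi(y)$. If $y'\in W$, then $y'\in B$. The color of $yy'$ is private to $y$, so it is not $\phi(y')$ either. Then $yy'$ is exceptional, contrary to $(a)$. Hence $y'\in S$.
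\end{proof}

\begin{claim}\label{c:noexc}
There is no exceptional edge.
\end{claim}
\begin{proof}
Let $zz'$ be exceptional. Then $r=2$, so there is no segment on five or six vertices. If some $y\in B_0$ had $\phi(y)\ne0$, then $pzz'p'y$ would be a segment by Claim~\ref{c:labels}. So all labels on $B_0$ are $0$.

Take two witnesses. If they form a path $z_1z_2z_3$, then $pz_1z_2z_3p'$ is a segment. Otherwise they are disjoint edges $z_1z_2$ and $z_3z_4$. If $col(z_2z_3)$ differs from the colors of both, then $pz_1z_2z_3z_4p'$ is a segment. If not, we may assume that $col(z_2z_3)=col(z_1z_2)$, and then $pz_2z_3z_4p'$ is a segment. In each case we have a contradiction.
\end{proof}

By Claim~\ref{c:noexc}, the color of every witness is the label of one of its ends. So $B_0$ contains $r+1$ vertices with distinct nonzero labels. For two of them, direct the edge $yy'$ from $y$ to $y'$ if $col(yy')=\phi(y')$. By Claim~\ref{c:noexc}, this defines a tournament. Let $y_1\cdots y_{r+1}$ be a directed Hamilton path in it. The edges of the path $pp'y_1\cdots y_{r+1}$ have the distinct colors $0,\phi(y_1),\ldots,\phi(y_{r+1})$. By Claim~\ref{c:labels}$(b)$, it is a segment on $r+3$ vertices. This contradicts Claim~\ref{c:segment} and completes the proof.
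\end{proof}

\setcounter{claim}{0}
\section{Proofs of Theorems \ref{thm:uniform} and \ref{thm:main}}\label{sec:uniform}
{\bf Proof of Theorem \ref{thm:uniform}}

\smallskip
Let $n_1$ be the largest of the numbers $n_1(k)$ from Theorem~\ref{thm:fixed} with $2\le a\le10^8$, and put $N=n_1+\binom{n_1}{2}$. The theorem then holds for these values of $k$. Indeed, for $n\ge n_1$ it follows from Theorem~\ref{thm:fixed}, and for $k\le n<n_1$ we have $F(n,k)\ge\binom{n_1}{2}$.

Suppose that the theorem is false. Choose a counterexample with $k$ minimum and, subject to this, with $n$ minimum. Then $a>10^8$. The number $F(n,k)$ is an integer, and merging two colors creates no PC cycle. So there is a colored $K_n$, say $G$, with exactly $F(n,k)+1$ colors and no PC $C_k$. Put
\[
D=\max\{\mu_k-n,0\},\qquad \bar n=n+D.
\]
We will use the estimates
\begin{equation}\label{eq:basic}
\bar n\ge\nu_k\ge5a+1,\qquad k\le3a+3,\qquad |col(G)|\le g_2(n,k)+aD+1\le a\bar n.
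\end{equation}

\begin{claim}\label{d:two}
$\delta^*(G)\ge2$.
\end{claim}
\begin{proof}
We have $F(n,k)-F(n-1,k)\ge a-(a-1)=1$. So if $d^*(v)\le1$, then $G-v$ has more than $F(n-1,k)$ colors. For $n>k$, this contradicts the choice of $n$. For $n=k$, it is impossible because $F(k-1,k)\ge g_1(k-1,k)=\binom{k-1}{2}$ by \eqref{eq:nu}.
\end{proof}

For $j\in\{1,2,3\}$, let
\[
A_j=\bar n-1+(j-1)(a-1)+(a-2)\min\{D,1\}.
\]

\begin{claim}\label{d:delete}
If $X\subseteq V(G)$, $|X|=j\in\{1,2,3\}$ and $\lambda(X)\le A_j$, then $G-X$ contains a PC $C_{k-3}$.
\end{claim}
\begin{proof}
Replacing $k$ by $k-3$ lowers $a$ by one and does not change $r$. Therefore
\[
g_2(n,k)-g_2(n-j,k-3)=n-1+(j-1)(a-1).
\]
Moreover, $\nu_k-\nu_{k-3}=5-\frac{r(r+1)}{2(a-1)(a-2)}\ge4$, so $\mu_k-\mu_{k-3}\ge4$. This gives $\mu_{k-3}-(n-j)\le D-1$, and hence
\[
F(n,k)-F(n-j,k-3)\ge n-1+(j-1)(a-1)+(a-1)D-(a-2)\max\{D-1,0\}=A_j .
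\]
So $G-X$ has more than $F(n-j,k-3)$ colors. As $n-j\ge k-3\ge7$, the claim follows from the choice of $k$.
\end{proof}

\begin{claim}\label{d:path}
$(a)$ Every safe path $uvu'$ satisfies $\lambda(\{u,v,u'\})>A_3$.\\
$(b)$ Every vertex $v$ satisfies $d^*(v)\le k-2\le3a+1$.
\end{claim}
\begin{proof}
$(a)$ Otherwise Claim~\ref{d:delete} gives a PC $C_{k-3}$ disjoint from the path. Then Claim~\ref{d:two} and Lemma~\ref{lem:insert} give a PC $C_k$.

$(b)$ Since $d^*(v)\le n-1\le A_1$, there is a PC cycle $Z$ of length $k-3$ in $G-v$. If $d^*(v)\ge k-1$, then two private edges of $v$ with distinct colors have their heads outside $Z$. They form a safe path, and Lemma~\ref{lem:insert} gives a PC $C_k$.
\end{proof}

The rest of the proof finds a safe path that violates Claim~\ref{d:path}$(a)$. We first bound $\delta^*(G)$ from both sides.

\begin{claim}\label{d:upper}
$\delta^*(G)<1.6a$.
\end{claim}
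\begin{proof}
Suppose not. As in the proof of Claim~\ref{d:path}$(b)$, there is a PC cycle $Z$ of length $k-3\le3a$. Choose three vertices outside $Z$. For each of them, choose one edge of each of its private colors. By Lemma~\ref{lem:insert}, at most one of these edges has its head outside $Z$. So each of the three vertices has at least $1.6a-1$ heads on $Z$, and at least $2(1.6a-1)-3a\ge3$ edges of $Z$ have both ends among these heads.

We can therefore insert the three vertices into three different edges of $Z$, using only the chosen private edges. The result is a PC $C_k$, a contradiction.
\end{proof}

\begin{claim}\label{d:lower}
$\delta^*(G)>0.95a$.
\end{claim}
\begin{proof}
Suppose that $d^*(p)\le0.95a$. By Claim~\ref{d:two}, there is a safe path $upu'$. Let $X=\{u,p,u'\}$ and $v\in\{u,u'\}$. Since
\[
\lambda(\{p,v\})\le d^*(p)+n-2\le A_2,
\]
the graph $G-\{p,v\}$ contains a PC $C_{k-3}$. By Lemma~\ref{lem:twin}, at most $k+2$ colors of $col(v,G-X)$ are missing from $G-X$.

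A color lost by deleting $X$ is private to $p$, or is the color of $uu'$, or occurs on an edge from $\{u,u'\}$ to $G-X$. Using \eqref{eq:basic}, we get
\[
\lambda(X)\le0.95a+1+2(k+2)\le6.95a+11\le7a-2\le A_3 .
\]
This contradicts Claim~\ref{d:path}$(a)$.
\end{proof}

We now apply Lemma~\ref{lem:average} twice, each time with $\ell\ge a/30$. By \eqref{eq:basic} and $a>10^8$, its error term then satisfies
\begin{equation}\label{eq:error}
\frac{4n}{\ell}+\frac{8|col(G)|}{\ell(\ell-1)}\le\frac{120\bar n}{a}+\frac{14400\bar n}{a}\le\frac{\bar n}{1000}.
\end{equation}

\begin{claim}\label{d:range}
$D<1$ and $\bar n<5.8a$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:average} to a vertex $v$ with $d^*(v)=\delta^*(G)$, taking $\ell=d^*(v)$. By Claims~\ref{d:path}$(b)$, \ref{d:upper} and \ref{d:lower}, and by \eqref{eq:error}, we obtain a safe path $uvu'$ with
\[
\lambda(\{u,v,u'\})\le7.6a+2+\frac{\bar n}{1000}.
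\]
If $\bar n\ge5.8a$, this is less than $\bar n+2a-3\le A_3$. If $D\ge1$, it is less than $\bar n+3a-5=A_3$, because $\bar n>5a$. Both contradict Claim~\ref{d:path}$(a)$.
\end{proof}

By Claim~\ref{d:range}, we have $n<5.8a$ and
\begin{equation}\label{eq:few}
|col(G)|\le g_2(n,k)+a\le an-\frac{a^2}{2}+a .
\end{equation}
Call a vertex $v$ {\it light\/} if $d^*(v)\le1.9a$, and {\it heavy\/} otherwise. Call an edge {\it solitary\/} if no other edge has its color. Let $t$ be the number of solitary edges with at least one light end.

A color is private to two vertices exactly when it is the color of a solitary edge joining them. The number of solitary edges with two heavy ends is at most half the sum of $d^*(v)$ over the heavy vertices. With Claim~\ref{d:lower}, this gives
\[
|col(G)|\ge\sum_{v\text{ light}}d^*(v)+\frac12\sum_{v\text{ heavy}}d^*(v)-t\ge0.95an-t .
\]
Comparing with \eqref{eq:few}, we get $t\ge a^2/2-0.05an-a\ge0.2a^2$. Hence some vertex $v$ is joined by solitary edges to at least $t/n\ge a/30$ light vertices. These edges are private edges of $v$, and their colors are distinct. Lemma~\ref{lem:average}, Claim~\ref{d:path}$(b)$ and \eqref{eq:error} now give a safe path $uvu'$ with
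\[
\lambda(\{u,v,u'\})\le(3a+1)+3.8a+\frac{\bar n}{1000}<\bar n+2a-3\le A_3 .
\]
This contradicts Claim~\ref{d:path}$(a)$, and Theorem~\ref{thm:uniform} follows.\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:main}}

\smallskip
Let $n_0=5N$, and let $n\ge n_0$ and $7\le k\le n$. If $a\ge N$, then $N+4a\le5a<\nu_k$. If $a<N$, then $N+4a<n$. In both cases
\[
\max\{\mu_k-n,0\}=\max\{\nu_k-n,0\}.
\]
By \eqref{eq:nu}, it follows that $F(n,k)=\max\{g_1(n,k),g_2(n,k)\}$. Theorem~\ref{thm:uniform} gives the upper bound, and Examples~\ref{ex:1} and \ref{ex:2} give the lower bound.\qed

\end{document}
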